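\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\tU}{\widetilde U}
\newcommand{\tR}{\widetilde R}

\title[Gaussian fluctuations of shock waves]{Gaussian fluctuations of shock waves for $2\times2$ systems of conservation laws with random initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a functional central limit theorem for shock waves of genuinely nonlinear $2\times2$ systems of conservation laws, including isentropic gas dynamics. An arbitrary small Riemann datum is perturbed by a small stationary random field, which does not decay at infinity and may be larger than the shocks. For every Glimm--Lax solution, the displacement of each shock at time $t$ agrees almost surely with the prediction of the linearized equations, up to an error $O(t^{1/3}(\log t)^{2/3})$. The rescaled shock positions and fluctuation field therefore converge to explicit Gaussian processes. Unlike in the scalar case, the limiting shock motion need not be Brownian. The proof uses the method of $a$-contraction, with the actual shock curve as the shift. To our knowledge, this is the first extension of the scalar theorem of Wehr and Xin to systems.
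\end{abstract}

\maketitle

\section{Introduction}

We consider a system of two conservation laws
\begin{equation}\label{eq:sys}
U_t+F(U)_x=0,\qquad U(0,x)=U_0(x),\qquad t>0,\ x\in\R,
\end{equation}
where $F$ is smooth near $0\in\R^2$. The system is strictly hyperbolic and genuinely nonlinear: the matrix $A=DF$ has eigenvalues $\lambda_1<\lambda_2$, with right and left eigenvectors $r_k,\ell_k$ such that
\[
\ell_j\cdot r_k=\delta_{jk},\qquad \kappa_k:=\nabla\lambda_k\cdot r_k>0 .
\]
We choose units in which $|\lambda_k(0)|<\frac12$. We fix a smooth entropy pair $(\eta,q)$ with $D^2\eta>0$, which always exists near the origin. The main example is isentropic gas dynamics near a constant state,
\begin{equation}\label{eq:p}
v_t-u_x=0,\qquad u_t+p(v)_x=0,\qquad p'<0<p''.
\end{equation}
We study perturbed Riemann data
\begin{equation}\label{eq:data}
U_0(x)=\begin{cases}U_L+w^-(x),&x<0,\\ U_R+w^+(x),&x>0,\end{cases}
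\end{equation}
where $w^\pm$ are stationary random fields, and we ask where the shocks are at large times.

For localized perturbations of small variation, the large-time behavior is classical \cite{Liu}. A stationary perturbation, however, carries mass of order $\sqrt L$ on an interval of length $L$. A shock absorbs the incoming waves at a constant rate, so it should wander on the scale $\sqrt t$. For scalar equations this is known. Wehr and Xin proved a central limit theorem for the shock location, first for the viscous Burgers equation \cite{WX96} and then for convex conservation laws \cite{WX06}. Related theorems hold for the asymmetric exclusion process \cite{FF}, for stochastic Hamilton--Jacobi equations \cite{Rez}, and for Hammersley's process \cite{Sep}. These results rest on the Cole--Hopf transform, a Hopf--Lax formula, or a monotone coupling, none of which is available for systems.

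For gas dynamics, diffusive shock motion has been found in related random settings by perturbation analysis \cite{LSK} and by simulation \cite{BGW}. Rigorous formulas for the shift of a shock are known for periodic perturbations \cite{XYY,HY}. Very recently, they were obtained for bounded perturbations of scalar shocks \cite{Scalar} and for finite-energy perturbations of Navier--Stokes shocks \cite{NS}. None of these covers a stationary random perturbation of a system, which has infinite energy and an unbounded primitive. We solve this problem for \eqref{eq:sys} in the small-amplitude regime of Glimm and Lax.

We first fix the class of solutions. An \emph{admissible solution} is a bounded weak solution of \eqref{eq:sys} that belongs to $BV_{\rm loc}((0,\infty)\times\R)$ and satisfies $\eta(U)_t+q(U)_x\le0$ for $t>0$. By the theorem of Glimm and Lax \cite{GL}, in the general form of Bianchini, Colombo and Monti \cite{BCM}, every $U_0$ with small $L^\infty$ norm has a global admissible solution with
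\begin{equation}\label{eq:GL}
\|U\|_{L^\infty}\le M_0\|U_0\|_{L^\infty}^{1/2},
\end{equation}
where $M_0$ depends only on $F$. We will not use any uniqueness result; see \cite{BMV} for that question. A \emph{generalized $i$-characteristic} is a Lipschitz solution of $\gamma'=\lambda_i(U(t,\gamma))$ in the sense of Filippov. Such a curve travels with the shocks of its family.

Let $\bar U(x/t)$ be the Riemann solution with end states $U_L,U_R$ and middle state $U_M$. Each of its two waves is a shock, a rarefaction fan, or absent. Let $\cS\subset\{1,2\}$ be the set of families that carry a shock. For $i\in\cS$, let $\sigma_i$ be the speed and $J_i=\bar U(\sigma_i+)-\bar U(\sigma_i-)$ the jump. We track this shock by a generalized $i$-characteristic $\chi_i$ with $\chi_i(0)=0$. We write $\tU$ for the function obtained from $\bar U$ by moving each jump from $\sigma_it$ to $\chi_i(t)$.

The \emph{fluctuation field} is the Lipschitz function $R$ defined by
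\[
R_x=U-\bar U,\qquad R_t=-F(U)+F(\bar U),\qquad R(0,0)=0 .
\]
Its initial value $R_0$ is the primitive of the perturbation in \eqref{eq:data}. Formal linearization gives the following problem for an approximation $Z$ of $R$ and approximations $X_i$ of $\chi_i-\sigma_it$:
\begin{equation}\label{eq:lin}
\begin{aligned}
&Z_t+A(\bar U(x/t))Z_x=0\quad\text{off the shock lines},\qquad Z(0,\cdot)=R_0,\\
&Z(t,\sigma_it+)-Z(t,\sigma_it-)=-X_i(t)J_i,\qquad i\in\cS .
\end{aligned}
\end{equation}
Lemma~\ref{lem:lin} solves this problem explicitly for every continuous $R_0$ with $R_0(0)=0$. We denote the solution by $Z[R_0]$, $X_i[R_0]$.

We make the following assumption on the noise.
\begin{itemize}
\item[(H)] The measurable random field $(w^-,w^+)$ on $\R$ has a finite range of dependence, its law is invariant under integer translations, and $\mathbb E\int_0^1w^\pm\,dx=0$.
\end{itemize}
Set $\Sigma^\pm=\lim_{n\to\infty}n^{-1}\operatorname{Cov}\bigl(\int_0^nw^\pm dx\bigr)$. Let $B$ be a two-sided Brownian motion in $\R^2$ with $B(0)=0$ and independent halves, whose covariance matrix is $\Sigma^-$ for $x<0$ and $\Sigma^+$ for $x>0$. Our main result is the following.

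\begin{theorem}\label{thm:main}
There exist $\e_0,\e_1>0$, depending only on $F$ and $\eta$, with the following property. Assume {\rm(H)} and $|U_L|,|U_R|,|w^\pm|\le\e_1$. Then \eqref{eq:sys}, \eqref{eq:data} has admissible solutions with $|U|\le\e_0$. Let $U$ be any of them, and let $\chi_i$, $i\in\cS$, be any generalized $i$-characteristics from the origin.
\begin{enumerate}
\item Almost surely, as $t\to\infty$,
\[
\sum_{i\in\cS}\bigl|\chi_i(t)-\sigma_it-X_i[R_0](t)\bigr|+\int_{-t}^t|U-\tU|^2(t,x)\,dx=O\bigl(t^{1/3}(\log t)^{2/3}\bigr).
\]
\item As $N\to\infty$, we have the joint convergence in law
\[
\frac{\chi_i(Nt)-\sigma_iNt}{\sqrt N}\Longrightarrow X_i[B](t),\qquad \frac{R(Nt,Nx)}{\sqrt N}\Longrightarrow Z[B](t,x).
\]
The topology is that of locally uniform convergence, in $t\ge0$ and in $(t,x)$ off the shock lines respectively. The limits are centered Gaussian.
\item Suppose that $\bar U$ is a single $1$-shock. Set $\ell=\ell_1(U_R)$, $c_3=\sigma_1-\lambda_1(U_R)$, and
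\[
b_k=(\ell\cdot r_k(U_L))\,\ell_k(U_L),\qquad c_k=\lambda_k(U_L)-\sigma_1,\qquad k=1,2 .
\]
Then
\begin{equation}\label{eq:X}
X_1[B](t)=\frac{b_1\cdot B(-c_1t)+b_2\cdot B(-c_2t)-\ell\cdot B(c_3t)}{\ell\cdot J_1},
\end{equation}
and its variance is
\begin{equation}\label{eq:var}
\frac{c_1\,\ell\cdot\Sigma^-\ell+(c_2-c_1)\,b_2\cdot\Sigma^-b_2+c_3\,\ell\cdot\Sigma^+\ell}{(\ell\cdot J_1)^2}\;t .
\end{equation}
It is a multiple of Brownian motion if and only if $b_1\cdot\Sigma^-b_2=0$.
\end{enumerate}
\end{theorem}

The exceptional null set in (1) does not depend on the choice of $U$ and $\chi_i$. If this choice is not measurable, (2) holds in the sense of outer expectations. Theorem~\ref{thm:main} follows from a deterministic estimate.

\begin{theorem}\label{thm:det}
For each $\beta\in(0,1)$ there exists $\e_0>0$ with the following property. Let $|U_L|,|U_R|\le\e_0$, let $U$ be an admissible solution with $|U|\le\e_0$, and let $\chi_i$ be as above. Suppose that, for some $T,K>0$,
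\begin{equation}\label{eq:holder}
|R_0(x)-R_0(y)|\le K|x-y|^\beta,\qquad x,y\in[-30T,30T].
\end{equation}
Set $\Theta(t)=(K^2t^\beta)^{1/(2-\beta)}$. Then, for $0<t\le T$ and $i\in\cS$,
\begin{align}
\int_{-t}^t|U-\tU|^2(t,x)\,dx+\sum_{k\in\cS}\sum_\pm\int_0^t|U-\tU|^2(s,\chi_k(s)\pm)\,ds&\le C_*\Theta(t),\label{eq:T1}\\
|\chi_i(t)-\sigma_it-X_i[R_0](t)|&\le C_*\Theta(t),\label{eq:T2}\\
|R(t,x)-Z[R_0](t,x)|&\le C_*\Theta(t).\label{eq:T3}
\end{align}
In \eqref{eq:T3}, $x$ is any point of $[-T,T]$ outside the closed intervals with endpoints $\sigma_kt$ and $\chi_k(t)$, $k\in\cS$. The constant $C_*$ depends only on $F,\eta,\beta,U_L,U_R$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The amplitude of the noise is fixed and may be much larger than the shocks. By the trace term in \eqref{eq:T1}, $\chi_i$ is a true shock of $U$, with nearly the unperturbed end states, at all but a vanishing fraction of times. We do need all states to be close to a constant. Strong shocks and larger systems are not covered.
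\item For \eqref{eq:p}, the condition in Theorem~\ref{thm:main}(3) reads $\Sigma^-_{uu}=-p'(v_L)\Sigma^-_{vv}$. This is equipartition of the acoustic energy upstream. When it fails, the shock receives the same piece of initial data twice, once through each family, and its increments are correlated. With two shocks, $X_i$ is a series over the reflections between them.
\item If $N^{-H}R_0(N\cdot)$ converges in law in $C^\beta_{\rm loc}$ for some $H,\beta\in(0,1)$, then Theorem~\ref{thm:det} gives the analogue of Theorem~\ref{thm:main}(2) with normalization $N^H$. Indeed, the error at time $N$ is of order $N^{(2H-\beta)/(2-\beta)}=o(N^H)$ in probability.
\item The bound \eqref{eq:T2} is sharp, already for uncoupled Burgers equations. Take $u_L=\delta=-u_R$, $T$ large, and $L^{2-\beta}=KT/4$. Let $R_0$ be the negative tent function of depth $KL^\beta$ supported in $[-\delta T,-\delta T+2L]$. Then $X(T)=0$, whereas the Hopf--Lax formula gives $\chi(T)\ge KL^\beta/(4\delta)$, which is of order $\Theta(T)$.
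\end{enumerate}
\end{remark}

\subsection*{Novelty of the paper}
For perturbations of small variation and a fixed time, linearization around a shock is well understood \cite{BM}. Here the perturbation has a fixed size and the time is unbounded. The quadratic terms dropped in \eqref{eq:lin} could therefore displace the shock by $O(t)$. Even a diffusive decay $t^{-1/2}$ of the energy density would leave an error as large as the Gaussian term. We use genuine nonlinearity to obtain the decay $t^{-2/3}$ familiar from Burgers turbulence, up to a logarithm, ahead of the waves.

We carry this bound across the waves by the method of $a$-contraction with shifts, due to Leger--Vasseur \cite{LV} and Kang--Vasseur \cite{KV}. The weight ratio $1+O(\delta)$ for a shock of strength $\delta$ comes from Golding--Krupa--Vasseur \cite{GKV}, and weights that favor transversal waves go back to Goodman \cite{Goo}. In \cite{LV,KV,GKV} the shift is an auxiliary curve. We show that, for solutions of small oscillation, the generalized characteristic itself is a contracting shift (Lemma~\ref{lem:shock}). The dissipation then controls both traces on the actual shock.

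An $L^2$ bound alone does not locate the shock to within $o(\sqrt t)$. We therefore estimate the primitive of the perturbation pointwise, from above along linearized characteristics and from below along true ones. This is the classical argument behind the Hopf--Lax formula, combined with Dafermos's generalized characteristics \cite[Chapters X--XII]{Daf}. It works for a system because the coupling to the other family is bounded by the relative entropy flux through these curves.

Section~\ref{sec:pre} collects basic facts and solves \eqref{eq:lin}. Section~\ref{sec:proof} states two key estimates and deduces both theorems. The estimates are proved in Sections~\ref{sec:L2} and~\ref{sec:prim}. Appendix~\ref{app} proves the decay near a constant state.

\section{Preliminaries}\label{sec:pre}

From now on $\{i,j\}=\{1,2\}$, and $\e$ stands for the constant $\e_0$ of Theorem~\ref{thm:det}, which we decrease finitely many times. Positive constants $C,c$ depend only on $F,\eta,\beta$, while $C_*$ may also depend on $U_L,U_R$. A \emph{$j$-curve} is a Lipschitz curve with $|\gamma'-\lambda_j(0)|\le C_0\e$, where the fixed constant $C_0$ is large enough for all the curves used below. In particular, $|\gamma'|<1$. We normalize the eigenvectors so that
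\begin{equation}\label{eq:norm}
(D\ell_j\,r_i)\cdot r_j=0 .
\end{equation}
This is achieved by replacing $(\ell_j,r_j)$ with $(e^g\ell_j,e^{-g}r_j)$, where $g$ solves $\nabla g\cdot r_i=-(D\ell_j\,r_i)\cdot r_j$.

The function $\Theta$ is a multiple of $t^\alpha$, where $\alpha=\beta/(2-\beta)<\beta$. It satisfies $K(t\Theta(t))^{\beta/2}=\Theta(t)$. Hence, for all $\theta>0$ and $S\ge0$,
\begin{equation}\label{eq:young}
K(tS)^{\beta/2}\le\theta S+C_\theta\Theta(t),\qquad \int_0^t\frac{\Theta(s)}s\,ds+\sum_{k\ge0}\Theta(2^{-k}t)\le C\Theta(t).
\end{equation}

\subsection{Traces and characteristics}
We use standard facts on $BV$ solutions from \cite{Daf}. An admissible solution is continuous in $t>0$ with values in $L^1_{\rm loc}$. It has traces $U(t,\gamma(t)\pm)$ for a.e.\ $t$ along every Lipschitz curve. If $G$ is Lipschitz with gradient in $BV_{\rm loc}$, then $\frac d{dt}G(t,\gamma(t))=G_t+\gamma'G_x$ a.e., with either trace.

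The $1$-Hugoniot curve through $V$ and its speed have smooth parametrizations
\begin{equation}\label{eq:hug}
S(V,d)=V-d\,r_1(V)+O(d^2),\qquad \sigma(V,d)=\lambda_1(V)-\tfrac12\kappa_1(V)d+O(d^2).
\end{equation}
The entropy production $[q]-\sigma[\eta]$ of this jump is $O(|d|^3)$, and it is nonpositive exactly when $d\ge0$. We call $d$ the strength. The second family reduces to the first under $x\mapsto-x$.

\begin{lemma}[{\cite[Theorems 10.2.2, 10.2.3, 10.3.1]{Daf}}]\label{lem:char}
Let $U$ be an admissible solution with $|U|\le\e$.
\begin{enumerate}
\item A generalized $j$-characteristic issues forward from every point. Among those issuing backward from a point with $t>0$, there are a minimal and a maximal one.
\item Along a generalized $j$-characteristic $\gamma$, for a.e.\ $t$, either the two traces of $U$ agree and $\gamma'=\lambda_j(U)$, or they form an admissible $j$-shock with speed $\gamma'$.
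\item The minimal backward $j$-characteristic satisfies $\gamma'=\lambda_j(U(t,\gamma(t)-))$ a.e. The maximal one satisfies $\gamma'=\lambda_j(U(t,\gamma(t)+))$ a.e.
\end{enumerate}
\end{lemma}

Part (1) uses only the boundedness of $U$. Parts (2) and (3) are applied on $\{t\ge t_0\}$ for each $t_0>0$. The minimum of two generalized $j$-characteristics is again one. Hence, if $\chi$ is such a curve and $x\le\chi(t)$, the minimal backward characteristic from $(t,x)$ stays in $\{x\le\chi\}$. The symmetric statement holds for the maximal one.

\subsection{Relative entropy}
We use the relative quantities
\begin{align*}
\eta(U|V)&=\eta(U)-\eta(V)-\nabla\eta(V)\cdot(U-V),\\
q(U;V)&=q(U)-q(V)-\nabla\eta(V)\cdot(F(U)-F(V)),\\
F(U|V)&=F(U)-F(V)-A(V)(U-V),\qquad Q(U;V,\sigma)=q(U;V)-\sigma\eta(U|V).
\end{align*}
Let $U,V=O(\e)$, and put $W=U-V$ and $m_k=\ell_k(V)\cdot W$. Since $D^2\eta$ symmetrizes $A$, we have $D^2\eta\,r_k=g_k\ell_k$ with $g_k>0$. Therefore
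\[
\eta(U|V)=\tfrac12\sum_kg_km_k^2+O(|W|^3),\qquad q(U;V)=\tfrac12\sum_kg_k\lambda_km_k^2+O(|W|^3),
\]
with coefficients evaluated at $V$. In particular $|q(U;V)|\le\eta(U|V)$. If $\sigma=\lambda_j(0)+O(\e)$, then
\begin{equation}\label{eq:Q}
Q(U;V,\sigma)=\varpi_jm_i^2+O(\e)|W|^2,\qquad \varpi_j=\tfrac12g_i(\lambda_i-\lambda_j),\qquad \varpi_1\ge c,\quad\varpi_2\le-c .
\end{equation}
Since $\nabla\lambda_j\cdot r_k=\ell_j\cdot D^2F(r_k,r_j)$, there are bounded coefficients $\kappa_j',\kappa_j''$, depending only on $V$, such that
\begin{equation}\label{eq:taylor}
\begin{aligned}
\lambda_j(U)-\lambda_j(V)&=\kappa_jm_j+\kappa_j'm_i+O(|W|^2),\\
\ell_j(V)\cdot F(U|V)&=\tfrac12\kappa_jm_j^2+\kappa_j'm_im_j+\kappa_j''m_i^2+O(\e)|W|^2 .
\end{aligned}
\end{equation}

Now let $(\fe,\fq)$ be a bounded $BV_{\rm loc}$ pair on $\{t>0\}$, with $\fe$ continuous in $t$ with values in $L^1_{\rm loc}$, such that
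\begin{equation}\label{eq:pair}
\fe_t+\fq_x\le0,\qquad |\fq|\le\fe .
\end{equation}
Its flux through a Lipschitz curve is $\Phi_\gamma(s,t)=\int_s^t(\fq-\gamma'\fe)(\tau,\gamma(\tau)\pm)\,d\tau$. If $\gamma_1<\gamma_2$, the Gauss--Green formula gives, for any choice of traces,
\begin{equation}\label{eq:green}
\int_{\gamma_1(t)}^{\gamma_2(t)}\fe(t)\,dx-\int_{\gamma_1(s)}^{\gamma_2(s)}\fe(s)\,dx\le\Phi_{\gamma_1}(s,t)-\Phi_{\gamma_2}(s,t).
\end{equation}

\begin{lemma}\label{lem:flux}
If $|\gamma'|<1$ and $0<s<t\le2s$, then $|\Phi_\gamma(s,t)|\le\int_{|x-\gamma(s)|\le2s}\fe(s,x)\,dx$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:green} between $\gamma$ and each of the lines $x=\gamma(s)\mp(3s-\tau)$. The flux is nonpositive through the left line and nonnegative through the right one.
\end{proof}

\subsection{The linearized problem}
The lines $x=\sigma_it$, $i\in\cS$, cut the half-plane into at most three sectors, which we index by $\nu$. Let $V_\nu(\xi)$ be the continuous function that equals $\bar U(\xi)$ in the sector $\nu$ and is constant beyond its bounding shock speeds. Let $y_j^\nu(t,x)$ be the position at time $0$ of the backward solution of $\gamma'=\lambda_j(V_\nu(\gamma/t))$ through $(t,x)$. This function is homogeneous of degree one, and
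\begin{equation}\label{eq:label}
|y_j^\nu-x|\le t,\qquad |\partial_xy_j^\nu|\le C,\qquad y_j^\nu=0\ \text{ in the $j$-fan}.
\end{equation}
For the second bound, note that the backward flow is contracting in the $j$-fan. In the $i$-fan the velocity has gradient $O(1/t)$, and the flow crosses this fan during a time interval $[s,s']$ with $s'\le Cs$. Since $y_j^\nu$ is constant along the flow, every Lipschitz curve satisfies
\begin{equation}\label{eq:drift}
\Bigl|\frac d{ds}y_j^\nu(s,\gamma(s))\Bigr|\le C\,|\gamma'-\lambda_j(V_\nu(\gamma/s))|\qquad\text{a.e.}
\end{equation}

For $i\in\cS$, the superscript $M$ denotes the side of the $i$-shock where the state is $U_M$, and $O$ denotes the other side. Let $p_i$ be the covector with $p_i\cdot J_i=0$ and $p_i\cdot r_j(U_M)=1$. By \eqref{eq:hug}, $p_i=\ell_j(U_M)+O(\e)$ and $\ell_i(U_M)\cdot J_i\ne0$. For two vectors $Z^M,Z^O$ with components $z_k=\ell_k\cdot Z$, taken at the state on the corresponding side, we thus have
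\begin{equation}\label{eq:refl}
p_i\cdot(Z^M-Z^O)=z_j^M-\rho_iz_j^O-\rho_i'z_i^O-\rho_i''z_i^M,\qquad |\rho_i-1|+|\rho_i'|+|\rho_i''|\le C\e .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $R_0$ be continuous with $R_0(0)=0$. In the sector $\nu$, the solution of \eqref{eq:lin} by characteristics is
\begin{equation}\label{eq:Z}
Z^\nu(t,x)=\sum_{j}\varphi_j^\nu\bigl(y_j^\nu(t,x)\bigr)\,r_j\bigl(V_\nu(x/t)\bigr),\qquad\varphi_j^\nu(0)=0 .
\end{equation}
The maps $R_0\mapsto\varphi_j^\nu,X_i$ are linear, commute with dilations, and are continuous for locally uniform convergence. If $R_0$ has $\beta$-H\"older seminorm at most $K$ on $[-2r,2r]$, then $\varphi_j^\nu$ has seminorm at most $CK$ on $[-r,r]$.
\end{lemma}
\begin{proof}
Along a $j$-characteristic, $z_j=\ell_j(\bar U)\cdot Z$ has derivative $t^{-1}(\lambda_j-x/t)\,(\ell_j\circ\bar U)'\cdot Z$. This vanishes in the constant states. It also vanishes in the $j$-fan, where the characteristics are rays from the origin, so $z_j=0$ there. In the $i$-fan, \eqref{eq:norm} shows that the derivative is a multiple of $z_i=0$. Thus $z_j$ is constant along $j$-characteristics, which gives \eqref{eq:Z}.

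The initial condition gives $\varphi_j^\nu(y)=\ell_j(U_L)\cdot R_0(y)$ for $y\le0$ in the leftmost sector. It gives $\varphi_j^\nu(y)=\ell_j(U_R)\cdot R_0(y)$ for $y\ge0$ in the rightmost one. At the $i$-shock, the only outgoing component is $z_j^M$. The jump condition is equivalent to the vanishing of \eqref{eq:refl} together with
\begin{equation}\label{eq:Xi}
X_i(t)=-\frac{\ell_i(U_M)\cdot\bigl(Z(t,\sigma_it+)-Z(t,\sigma_it-)\bigr)}{\ell_i(U_M)\cdot J_i}.
\end{equation}
With one shock, the vanishing of \eqref{eq:refl} expresses the outgoing profile as a combination of three values $R_0(cy)$ with $|c|\le2$. With two shocks, it gives, in the middle sector,
\[
\varphi_2(y)=f_2(y)+\rho_1''\varphi_1(-\vartheta_1y)\quad(y<0),\qquad \varphi_1(y)=f_1(y)+\rho_2''\varphi_2(-\vartheta_2y)\quad(y>0).
\]
Here $f_1,f_2$ are combinations of two such values, and
\[
\vartheta_1=\frac{\sigma_1-\lambda_1(U_M)}{\lambda_2(U_M)-\sigma_1}\in(0,1),\qquad \vartheta_2=\frac{\lambda_2(U_M)-\sigma_2}{\sigma_2-\lambda_1(U_M)}\in(0,1).
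\]
Since $|\rho_i''|\le C\e$, this system is solved by a Neumann series that converges in the sup norm and in the H\"older seminorm. The half-lines on which $\varphi_j^\nu$ is still undefined are not reached from the sector $\nu$, and we set $\varphi_j^\nu=0$ there. The stated properties follow from these formulas.
\end{proof}

Formula \eqref{eq:Z} defines $Z^\nu$ on the whole half-plane, and we will use this extension.

\section{Key estimates and the proofs of the theorems}\label{sec:proof}

Except in Section~\ref{sec:prob}, we assume the hypotheses of Theorem~\ref{thm:det}.

\subsection{The shifted wave and the weight}
The curve $\chi_i$ and the $i$-wave of $\bar U$ lie within $O(\e)t$ of the ray $x=\lambda_i(0)t$. Hence the waves of different families stay apart for $t>0$. The curves $\chi_i$ cut the half-plane into regions $\Omega_\nu$ that correspond to the sectors, and $\tU=V_\nu(x/t)$ in $\Omega_\nu$. Define
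\[
W=U-\tU,\qquad m_k=\ell_k(\tU)\cdot W,\qquad \tR=R+x(\bar U-\tU)-t\bigl(F(\bar U)-F(\tU)\bigr).
\]
The function $x\bar U-tF(\bar U)$ is Lipschitz, with $x$-derivative $\bar U$ and $t$-derivative $-F(\bar U)$. The same holds with $V_\nu(x/t)$ in place of $\bar U$. Therefore, in each $\Omega_\nu$,
\begin{equation}\label{eq:tR}
\tR_x=W,\qquad \tR_t=-F(U)+F(\tU).
\end{equation}
By the Rankine--Hugoniot condition for $\bar U$,
\begin{equation}\label{eq:jump}
\tR(t,\chi_i(t)+)-\tR(t,\chi_i(t)-)=-(\chi_i(t)-\sigma_it)J_i .
\end{equation}

Let $\delta_i$ be the strength of the $i$-shock, and let $\mu$ be a large constant, fixed in Section~\ref{sec:L2}. The weight $a$ equals $1$ in the middle state. It equals $1+\mu\delta_i$ on the outer side of an $i$-shock. In an $i$-fan it equals $1+\mu|x/t-\lambda_i(U_M)|$, and it is continued by a constant on the outer side of the fan. For small $\e$ we have $1\le a\le2$. We set
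\[
\fe=a\,\eta(U|\tU),\qquad \fq=a\,q(U;\tU).
\]

\subsection{Key estimates}

\begin{proposition}\label{prop:L2}
The pair $(\fe,\fq)$ satisfies \eqref{eq:pair}. For $0<t\le T$ and $|x|\le4T$,
\[
\int_{x-t}^{x+t}|W(t,y)|^2dy+\sum_{i\in\cS}\delta_i\int_0^t\Bigl(\sum_\pm|W(s,\chi_i(s)\pm)|^2+|\chi_i'-\sigma_i|^2\Bigr)ds\le C\Theta(t).
\]
\end{proposition}

\begin{proposition}\label{prop:prim}
If $(t,x)\in\Omega_\nu$, $0<t\le T$ and $|x|\le T$, then $|\tR(t,x)-Z^\nu(t,x)|\le C_*\Theta(t)$. The same bound holds for the one-sided values on $\chi_i$.
\end{proposition}

We record two consequences of Proposition~\ref{prop:L2}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:wander}
|\chi_i(t)-\chi_i(s)-\sigma_i(t-s)|\le C_*\sqrt{(t-s)\Theta(t)},\qquad0\le s\le t\le T .
\end{equation}
The function $V_\nu$ is constant near the speed of a bounding shock. Hence Lemma~\ref{lem:lin}, \eqref{eq:label}, \eqref{eq:wander} and \eqref{eq:young} give, for both sectors adjacent to the $i$-shock,
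\begin{equation}\label{eq:move}
|Z^\nu(t,\chi_i(t))-Z^\nu(t,\sigma_it)|\le C_*K(t\Theta(t))^{\beta/2}\le C_*\Theta(t).
\end{equation}

\subsection{Proof of Theorem \ref{thm:det}}
Estimate \eqref{eq:T1} is contained in Proposition~\ref{prop:L2}. By Proposition~\ref{prop:prim} and \eqref{eq:move}, the jump of $\tR$ across $\chi_i$ and the jump of $Z$ across $x=\sigma_it$ differ by at most $C_*\Theta(t)$. Comparing \eqref{eq:jump} with \eqref{eq:lin} gives \eqref{eq:T2}. Outside the intervals between $\sigma_kt$ and $\chi_k(t)$ we have $\tR=R$ and $Z^\nu=Z$, so \eqref{eq:T3} follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:prob}
Take $\e_0$ from Theorem~\ref{thm:det} with $\beta=\frac12$. For small $\e_1$, existence follows from \eqref{eq:GL}.

The integrals of $w^\pm$ over unit cells are bounded, centered and finitely dependent. We split them into finitely many independent subfamilies and apply Hoeffding's inequality. With a constant $C'$ depending on the range of dependence, we obtain
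\[
\mathbb P\Bigl(|R_0(k)-R_0(l)|>C'\sqrt{|k-l|\log n}\Bigr)\le C'n^{-4}\qquad\text{for integers }|k|,|l|\le n .
\]
The function $R_0$ is Lipschitz. By the Borel--Cantelli lemma, its $\frac12$-H\"older seminorm on $[-n,n]$ is therefore $O(\sqrt{\log n})$ almost surely. Since $\Theta(t)=K^{4/3}t^{1/3}$, Theorem~\ref{thm:det} with $T=t$ proves (1).

Donsker's theorem for finitely dependent sequences \cite{Bil} gives $B_N:=N^{-1/2}R_0(N\cdot)\Rightarrow B$. By Lemma~\ref{lem:lin}, $X_i[B_N]\Rightarrow X_i[B]$ and $Z[B_N]\Rightarrow Z[B]$ jointly, and the limits are centered Gaussian. Apply Theorem~\ref{thm:det} with $T$ a fixed multiple of $N$. On compact sets, the rescaled processes in (2) differ from $X_i[B_N]$ and $Z[B_N]$ by $O(N^{-1/6}(\log N)^{2/3})$ almost surely. For the field we also use \eqref{eq:wander}, which shows that the excluded intervals shrink to the shock lines. This proves (2).

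For a single $1$-shock, \eqref{eq:Z} and \eqref{eq:Xi} give \eqref{eq:X}. For $0\le s\le t$, the covariance of $(\ell\cdot J_1)X_1[B]$ at times $s$ and $t$ is
\[
\bigl(c_1\,b_1\cdot\Sigma^-b_1+c_2\,b_2\cdot\Sigma^-b_2+c_3\,\ell\cdot\Sigma^+\ell\bigr)s+(b_1\cdot\Sigma^-b_2)\bigl(c_1s+\min\{c_1t,c_2s\}\bigr).
\]
Taking $s=t$ and using $b_1+b_2=\ell$, we get \eqref{eq:var}. Since $0<c_1<c_2$, the covariance is independent of $t\ge s$ exactly when $b_1\cdot\Sigma^-b_2=0$. This proves (3). \qed

\section{Estimate on the $L^2$ perturbation}\label{sec:L2}

In this section we prove Proposition~\ref{prop:L2}.

\subsection{Dissipation along the actual shock}
In the next lemma there is no restriction on the size of the perturbation relative to $\delta$.

\begin{lemma}\label{lem:shock}
For $\mu$ sufficiently large, and then $\e$ sufficiently small, the following holds. Let $V_+=S(V_-,\delta)$ and $U_+=S(U_-,d)$ with $\delta>0$ and $d\ge0$, and let all four states be $O(\e)$. Then, with $\sigma=\sigma(U_-,d)$,
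\[
Q(U_+;V_+,\sigma)-(1+\mu\delta)Q(U_-;V_-,\sigma)\le-c\delta\bigl(|U_--V_-|^2+|U_+-V_+|^2+|\sigma-\sigma(V_-,\delta)|^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $W=U_--V_-$ and $e=d-\delta$. The quantity
\[
D(V_-,\delta,W,e)=Q(U_+;V_+,\sigma)-Q(U_-;V_-,\sigma)
\]
is smooth near the origin, for both signs of $\delta$ and $d$.

\medskip\noindent$\bullet$ Step 1 (Structure of $D$):
Since $Q(U;V,\sigma)=O(|U-V|^2)$, the function $D$ vanishes to second order on $\{W=0,\,e=0\}$. When $\delta=0$, the Rankine--Hugoniot condition shows that $D=[q]-\sigma[\eta]$. This has the form $e^3h(V_-,W,e)$ with $h$ smooth. The quotient $(D-D|_{\delta=0})/\delta$ is smooth and also vanishes to second order on $\{W=0,\,e=0\}$. Therefore, for a fixed quadratic form $\mathcal Q$,
\begin{equation}\label{eq:D}
D=(h(0)+O(\e))\,e^3+\delta\bigl(\mathcal Q(W,e)+O(\e)(|W|^2+e^2)\bigr).
\end{equation}

\medskip\noindent$\bullet$ Step 2 (The cubic terms):
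Write $r,\lambda,\kappa,g$ for $r_1,\lambda_1,\kappa_1,g_1$ at the origin. Suppose that
\[
V=vr+O(\zeta^2),\qquad U-V=zr+O(\zeta^2),\qquad \sigma=\lambda+\kappa\hat\sigma+O(\zeta^2),
\]
where $v,z,\hat\sigma=O(\zeta)$ and $\zeta\to0$. With $U_\tau=V+\tau(U-V)$, we have
\begin{align*}
Q(U;V,\sigma)&=\int_0^1\bigl(\nabla\eta(U_\tau)-\nabla\eta(V)\bigr)\cdot\bigl(A(U_\tau)-\sigma\bigr)(U-V)\,d\tau\\
&=g\kappa z^2\Bigl(\frac{v-\hat\sigma}2+\frac z3\Bigr)+O(\zeta^4).
\end{align*}
Indeed, the first factor in the integral is $\tau zg\,\ell_1(0)+O(\zeta^2)$. The vector $(A(U_\tau)-\sigma)(U-V)$ is $O(\zeta^2)$, and its $\ell_1(0)$-component is $\kappa z(v+\tau z-\hat\sigma)+O(\zeta^3)$.

Take $V_-=0$, $W=mr$ and $\zeta=|m|+|e|+|\delta|$. By \eqref{eq:hug}, $\hat\sigma=m-(\delta+e)/2$. We have $(v,z)=(0,m)$ on the left and $(v,z)=(-\delta,m-e)$ on the right. Hence
\begin{align*}
\frac D{g\kappa}&=-(m-e)^2\Bigl(\frac m6+\frac\delta4+\frac e{12}\Bigr)+m^2\Bigl(\frac m6-\frac{\delta+e}4\Bigr)+O(\zeta^4)\\
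&=-\frac{e^3}{12}-\frac\delta4\bigl(m^2+(m-e)^2\bigr)+O(\zeta^4).
\end{align*}
This identifies $h(0)$ and $\mathcal Q(mr,e)$.

\medskip\noindent$\bullet$ Step 3 (Conclusion):
We have $m^2+(m-e)^2=2(m-e/2)^2+e^2/2$. Also $e\ge-\delta$, so $e^3\ge-\delta e^2$. Thus
\[
\frac{e^3}{12}+\frac\delta4\bigl(m^2+(m-e)^2\bigr)\ge c\bigl(|e|^3+\delta(m^2+e^2)\bigr).
\]
For a general $W=mr_1(0)+nr_2(0)$, \eqref{eq:D} and Young's inequality now give
\[
D\le-c\delta(m^2+e^2)+C\delta n^2 .
\]
By \eqref{eq:Q}, $Q(U_-;V_-,\sigma)\ge cn^2-C\e|W|^2$. Choosing $\mu$ large and then $\e$ small, we obtain
\[
D-\mu\delta Q(U_-;V_-,\sigma)\le-c\delta(|W|^2+e^2).
\]
Finally, $|U_+-V_+|+|\sigma-\sigma(V_-,\delta)|\le C(|W|+|e|)$, because $S$ and $\sigma$ are smooth.
\end{proof}

\subsection{Weighted relative entropy estimate}
We claim that, as measures on $\{t>0\}$,
\begin{equation}\label{eq:ent}
\fe_t+\fq_x\le-c\sum_{i\in\cS}\delta_i\Bigl(\sum_\pm|W(t,\chi_i(t)\pm)|^2+|\chi_i'-\sigma_i|^2\Bigr)\,dt\big|_{x=\chi_i(t)} .
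\end{equation}
On $\chi_i$, the measure $\fe_t+\fq_x$ is the jump of $aQ(U;\tU,\chi_i')$ times $dt$. There, \eqref{eq:ent} follows from Lemma~\ref{lem:char}(2) and Lemma~\ref{lem:shock}, after reflection if $i=2$.

Away from these curves, $\tU$ is a locally Lipschitz solution and $a$ is locally Lipschitz. The standard relative entropy inequality \cite[Chapter V]{Daf} gives
\[
\fe_t+\fq_x\le-a\,D^2\eta(\tU)\bigl(\tU_x,F(U|\tU)\bigr)+a_t\,\eta(U|\tU)+a_x\,q(U;\tU).
\]
The right-hand side vanishes outside the fans. In a $1$-fan we have $\tU_x=r_1/(\kappa_1t)$. By \eqref{eq:taylor} and \eqref{eq:Q}, the right-hand side equals
\[
-\frac1t\Bigl(\frac{ag_1}{\kappa_1}\,\ell_1\cdot F(U|\tU)+\mu\,Q(U;\tU,x/t)\Bigr)\le\frac1t\bigl(-cm_1^2+Cm_2^2-c\mu m_2^2+C\mu\e|W|^2\bigr).
\]
This is nonpositive for large $\mu$ and small $\e$. The $2$-fan is symmetric. We now fix $\mu$, and \eqref{eq:ent} is proved.

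\subsection{Proof of Proposition \ref{prop:L2}}
The perturbation has infinite energy, so we must control the energy that enters the wave region. We use the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:decay}
Let $V$ be a constant state with $|V|\le\e$. Suppose that a primitive of $U_0-V$ has $\beta$-H\"older seminorm at most $K$ on a bounded interval $I$. Then
\[
\int_{x-t}^{x+t}|U(t,y)-V|^2dy\le C\Theta(t)\qquad\text{whenever }[x-12t,x+12t]\subset I .
\]
\end{lemma}

Apply it with $(V,I)=(U_L,[-30T,0])$ and $(U_R,[0,30T])$. We obtain
\begin{equation}\label{eq:far}
\int_{x-t}^{x+t}|W(t,y)|^2dy\le C\Theta(t),\qquad 12t\le|x|\le14T,\quad t\le T .
\end{equation}
Let $\psi\ge0$ be a smooth function that equals $1$ on $[-13,13]$ and vanishes outside $[-14,14]$. Test \eqref{eq:ent} with $\psi(x/s)$ over $0<s<t$. There is no contribution from $s=0$, since $\int\psi(x/s)\fe\,dx=O(s)$. By \eqref{eq:far} and \eqref{eq:young}, the sum of $\int_{|x|\le13t}\fe(t)\,dx$ and the dissipation up to time $t$ is at most
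\[
C\int_0^t\frac1s\int_{13s\le|x|\le14s}|W|^2\,dx\,ds\le C\int_0^t\frac{\Theta(s)}s\,ds\le C\Theta(t).
\]
Together with \eqref{eq:far}, this proves Proposition~\ref{prop:L2}. \qed

\section{Estimate on the primitive of the perturbation}\label{sec:prim}

In this section we prove Proposition~\ref{prop:prim}. In $\Omega_\nu$, set
\[
H_j=\ell_j(\tU)\cdot\tR,\qquad E_j=H_j-\varphi_j^\nu(y_j^\nu)=\ell_j(\tU)\cdot(\tR-Z^\nu).
\]
For $0<t\le T$ and $|x|\le2T$ we have the crude bound
\begin{equation}\label{eq:crude}
|E_j(t,x)|\le C(t+Kt^\beta).
\end{equation}
Indeed, if $|x|\le t$, then $|\tR|\le Ct$ and $|Z^\nu|\le CKt^\beta$. If $|x|>t$, then $E_j=\ell_j\cdot(R(t,x)-R_0(x-\lambda_jt))=O(t)$. Since $\alpha<\beta<1$, the quantity
\[
\cE=\sup\bigl\{(|E_1|+|E_2|)(t,x)/\Theta(t):\ 0<t\le T,\ |x|\le T\bigr\}
\]
is finite. The supremum includes the one-sided values on the curves $\chi_i$. We will show that $\cE\le C_*+C\e\cE$.

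\subsection{Estimates along curves}

\begin{lemma}\label{lem:aux}
Let $0\le s_1<s_2\le t\le T$.
\begin{enumerate}
\item Along a $j$-curve in $\{|x|\le2T\}$, with either trace,
\[
\int_{s_1}^{s_2}m_i^2\,ds\le C\Theta(t)+C\e\int_{s_1}^{s_2}|W|^2ds .
\]
\item If $(t,x)$ lies in a fan, then $|\tR(t,x)|^2\le Ct\Theta(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Split $[s_1,s_2]$ dyadically. Lemma~\ref{lem:flux}, Proposition~\ref{prop:L2} and \eqref{eq:young} give $|\Phi_\gamma(s_1,s_2)|\le C\Theta(t)$. The claim follows from \eqref{eq:Q}, since $\varpi_j$ has a fixed sign.

(2) For $\xi$ in a fixed small interval around $\frac12(\lambda_1(0)+\lambda_2(0))$, the ray $x=\xi s$ lies in the middle state. Integrate \eqref{eq:tR} along this ray and average in $\xi$. By Proposition~\ref{prop:L2}, the average of $|\tR(t,\xi t)|$ is at most
\[
C\int_0^t\frac1s\int_{-s}^s|W|\,dx\,ds\le C\int_0^t\frac{\sqrt{s\Theta(s)}}s\,ds\le C\sqrt{t\Theta(t)} .
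\]
No shock separates these rays from a fan. Integrating $\tR_x=W$ up to the point $x$ adds at most $C\sqrt{t\Theta(t)}$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $0\le s_1<s_2\le t\le T$, and let $\gamma$ be a $j$-curve on $[s_1,s_2]$ in $\overline{\Omega_\nu}\cap\{|x|\le2T\}$. Fix a one-sided trace on $\gamma$, and assume that it is taken from within $\Omega_\nu$ at a.e.\ time when $\gamma$ touches $\partial\Omega_\nu$. Let $\Delta=E_j(s_2,\gamma(s_2))-E_j(s_1,\gamma(s_1))$.
\begin{enumerate}
\item[(a)] If $\gamma'=\lambda_j(\tU)$ a.e., then $\Delta\le C(1+\e\cE)\Theta(t)$.
\item[(b)] If $\gamma'=\lambda_j(U)$ a.e., then $\Delta\ge-C(1+\e\cE)\Theta(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:tR}, along $\gamma$,
\[
\frac{dH_j}{ds}=(\gamma'-\lambda_j(\tU))\,m_j-\ell_j(\tU)\cdot F(U|\tU)+\iota,\qquad \iota=\Bigl(\frac\gamma s\Bigr)'\,(\ell_j\circ V_\nu)'\Bigl(\frac\gamma s\Bigr)\cdot\tR .
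\]
By \eqref{eq:taylor}, the first two terms have leading part $-\frac12\kappa_jm_j^2$ in case (a) and $+\frac12\kappa_jm_j^2$ in case (b). More precisely,
\begin{equation}\label{eq:dH}
\text{(a)}\quad\frac{dH_j}{ds}\le-c|W|^2+Cm_i^2+|\iota|,\qquad\text{(b)}\quad\frac{dH_j}{ds}\ge c|W|^2-Cm_i^2-|\iota| .
\end{equation}
The term $\iota$ vanishes a.e.\ outside the open fans.

\medskip\noindent$\bullet$ (The $j$-fan):
Here $(\gamma/s)'=s^{-1}(\gamma'-\lambda_j(\tU))$, so $\iota=0$ in case (a). In case (b), Lemma~\ref{lem:aux}(2) gives
\[
|\iota|\le C|W|\frac{|\tR|}s\le\frac c4|W|^2+C\frac{\Theta(s)}s .
\]

\medskip\noindent$\bullet$ (The $i$-fan):
By \eqref{eq:norm}, $(\ell_j\circ V_\nu)'$ is a bounded multiple of $\ell_i$. Moreover $H_i=E_i$ in this fan, because $y_i^\nu=0$ there. Hence $|\iota|\le C\cE\Theta(t)\,|(\gamma/s)'|$. The curve crosses the fan transversally, so $\gamma/s$ passes monotonically through an interval of length $O(\e)$. The integral of $|\iota|$ over this fan is therefore at most $C\e\cE\Theta(t)$.

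\medskip\noindent$\bullet$ (The linear part):
In case (a), $y_j^\nu$ is constant along $\gamma$. In case (b), \eqref{eq:drift} shows that it changes by at most $C\int|W|\,ds$. By Lemma~\ref{lem:lin} and \eqref{eq:young}, $\varphi_j^\nu(y_j^\nu)$ then changes by at most
\[
CK\Bigl(t\int_{s_1}^{s_2}|W|^2ds\Bigr)^{\beta/2}\le\frac c4\int_{s_1}^{s_2}|W|^2ds+C\Theta(t).
\]

\medskip
We integrate \eqref{eq:dH} and use Lemma~\ref{lem:aux}(1). For small $\e$, all multiples of $\int|W|^2ds$ are absorbed by the term $c|W|^2$, and both claims follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:prim}}
Fix $j$ and a point $(t,x)$ with $0<t\le T$ and $|x|\le T$.

\medskip\noindent\textbf{Step 1} (Crossing the shock of the other family).
Suppose that $i\in\cS$. By \eqref{eq:jump}, $p_i\cdot\tR$ is continuous across $\chi_i$. Likewise, $p_i\cdot Z$ is continuous across $x=\sigma_is$. Hence \eqref{eq:move} and \eqref{eq:refl} give, at $(s,\chi_i(s))$,
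\begin{equation}\label{eq:cross}
|E_j^M-\rho_iE_j^O|\le(C_*+C\e\cE)\Theta(s),\qquad\tfrac12\le\rho_i\le2 .
\end{equation}
A $j$-curve traced backward in time meets $\chi_i$ at most once for $s>0$. It does so transversally, passing from the side $M$ to the side $O$.

\medskip\noindent\textbf{Step 2} (Lower bound).
Let $\gamma$ be the minimal backward $j$-characteristic from $(t,x)$, with its left trace. If $j\in\cS$ and the point lies on the right side of $\chi_j$, take instead the maximal one, with its right trace. By Lemma~\ref{lem:char} and the observation after it, $\gamma'=\lambda_j(U)$, and $\gamma$ does not cross $\chi_j$. Lemma~\ref{lem:two}(b) thus applies on each of the at most two pieces into which $\chi_i$ cuts $\gamma$. By \eqref{eq:crude}, $E_j(s,\gamma(s))\to0$ as $s\to0$. Joining the pieces by \eqref{eq:cross}, where $\rho_i>0$, we get
\[
E_j(t,x)\ge-(C_*+C\e\cE)\Theta(t).
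\]

\medskip\noindent\textbf{Step 3} (Upper bound).
Let $\Gamma$ be the backward solution of $\Gamma'=\lambda_j(\tU)$ from $(t,x)$, continued across $\chi_i$ if it meets this curve. If $\Gamma$ does not meet $\chi_j$ for $s>0$, then Lemma~\ref{lem:two}(a) and \eqref{eq:cross} give, as in Step 2,
\begin{equation}\label{eq:upper}
E_j(t,x)\le(C_*+C\e\cE)\Theta(t).
\end{equation}

It remains to deal with $\chi_j$ when $j\in\cS$. Once $\Gamma$ has reached the wave of the family $i$, it cannot return to $\chi_j$. So we only need to consider a point $(t,x)$ in a constant state $V$ adjacent to $\chi_j$, and the line through it with speed $\lambda_j(V)$. By the Lax inequalities and \eqref{eq:wander}, at time $s\le t$ this line lies on the same side of $\chi_j$, at a distance at least
\[
|x-\chi_j(t)|+c\delta_j(t-s)-C_*\sqrt{(t-s)\Theta(t)},
\]
provided this number is positive. That is the case if $|x-\chi_j(t)|\ge L_*\Theta(t)$, for a suitable $L_*\ge1$ depending only on $F,\eta,\beta,U_L,U_R$. For such points, \eqref{eq:upper} holds.

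Suppose finally that $|x-\chi_j(t)|<L_*\Theta(t)$. If $t\le CL_*\Theta(t)$, then \eqref{eq:upper} follows from \eqref{eq:crude} and the identity $Kt^\beta=\Theta(t)(t/\Theta(t))^{\beta/2}$. Otherwise, move $x$ away from $\chi_j(t)$ by $L_*\Theta(t)$. If the constant $C$ in this dichotomy is large, the new point lies in the same constant state and in $\{|x|\le t\}$, and \eqref{eq:upper} holds there. Since $\Theta(t)\le t$, the move changes $E_j$ by at most
\[
CL_*\Theta(t)+CK(L_*\Theta(t))^\beta\le C_*\Theta(t).
\]
Thus \eqref{eq:upper} holds at every point.

\medskip
Steps 2 and 3 give $\cE\le C_*+C\e\cE$, where $C$ does not depend on the Riemann data. Since $\cE$ is finite, we conclude that $\cE\le C_*$ for small $\e$. \qed

\appendix
\section{Proof of Lemma \ref{lem:decay}}\label{app}

In this appendix, $W=U-V$, $m_k=\ell_k(V)\cdot W$, and $(\fe,\fq)=(\eta(U|V),q(U;V))$. This pair satisfies \eqref{eq:pair}. All coefficients are evaluated at $V$, and all traces are left traces. Let $H_k$ be a Lipschitz function with
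\[
\partial_xH_k=m_k,\qquad \partial_tH_k=-\ell_k\cdot(F(U)-F(V)).
\]
Then $H_k(0,\cdot)$ has H\"older seminorm at most $CK$ on $I$. Define
\[
\cN=\sup\Bigl\{\frac1{\Theta(t)}\int_{x-t}^{x+t}\fe(t,y)\,dy:\ t>0,\ [x-12t,x+12t]\subset I\Bigr\}.
\]
It is finite, because $\fe$ and $I$ are bounded and $\alpha<1$. Fix an admissible pair $(t,x)$ in this supremum, and write $\Theta=\Theta(t)$.

If $s\le t/2$ and $|y-x|\le6t$, then $(s,y)$ is also admissible. Hence Lemma~\ref{lem:flux} and a dyadic splitting give
\begin{equation}\label{eq:A1}
|\Phi_\gamma(s_1,s_2)|\le C\cN\Theta(s_2),\qquad 0\le s_1\le t/2,\quad s_1\le s_2\le t,
\end{equation}
for every $j$-curve that stays within $5t$ of $x$. All the curves below have this property. By \eqref{eq:Q}, such a curve satisfies
\begin{equation}\label{eq:A2}
\int_0^t|W|^2ds\le C\int_0^tm_j^2\,ds+C\cN\Theta .
\end{equation}

\medskip\noindent$\bullet$ Step 1 (Two curves through each point):
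Fix $j$. We use a Lagrangian coordinate, as in \cite{Wag}, to remove the mixed term $m_im_j$. Let
\[
Y(s,y)=y-\lambda_js+bH_i(s,y),\qquad b=\frac{\kappa_j'}{\lambda_i-\lambda_j}.
\]
Then $\partial_yY=1+bm_i\in[\frac12,2]$. For $|\xi-x|\le3t$, let $\Gamma=\Gamma_\xi$ be the level curve of $Y$ through $(t,\xi)$. It is Lipschitz, and differentiating $Y$ along it gives
\[
\Gamma'=\frac{\lambda_j+b\lambda_im_i+O(|W|^2)}{1+bm_i}=\lambda_j+\kappa_j'm_i+O(|W|^2).
\]
Let $\gamma$ be the minimal backward $j$-characteristic from $(t,\xi)$, so that $\gamma'=\lambda_j(U)$. Along any curve with speed $\sigma$, the derivative of $H_j$ is $(\sigma-\lambda_j)m_j-\ell_j\cdot F(U|V)$. Hence \eqref{eq:taylor} and \eqref{eq:Q} give
\begin{align*}
\frac d{ds}H_j(s,\Gamma)&=-\frac{\kappa_j}2m_j^2-\frac{\kappa_j''}{\varpi_j}\,Q(U;V,\Gamma')+O(\e)|W|^2,\\
\frac d{ds}H_j(s,\gamma)&=+\frac{\kappa_j}2m_j^2-\frac{\kappa_j''}{\varpi_j}\,Q(U;V,\gamma')+O(\e)|W|^2 .
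\end{align*}
Let $G_\Gamma$ and $G_\gamma$ be the integrals of $m_j^2$ over $[0,t]$ along the two curves, and put $G=G_\Gamma+G_\gamma+\cN\Theta$. Both speeds are $\lambda_j+O(|W|)$. By \eqref{eq:A2}, it follows that $|\Gamma(0)-\gamma(0)|\le C\sqrt{tG}$.

We integrate the two identities and subtract. The values at time $t$ cancel, and we obtain
\[
G_\Gamma+G_\gamma\le CK(tG)^{\beta/2}+C\e G+C|\Phi_\Gamma(0,t)-\Phi_\gamma(0,t)| .
\]
By \eqref{eq:young}, for every sufficiently small $\theta>0$,
\begin{equation}\label{eq:A3}
G_\Gamma\le C(\theta+\e)\cN\Theta+C_\theta\Theta+C|\Phi_\Gamma(0,t)-\Phi_\gamma(0,t)| .
\end{equation}

\medskip\noindent$\bullet$ Step 2 (The two fluxes nearly agree on average):
Set $\tau=\e t$. By \eqref{eq:A1}, both fluxes over $[0,\tau]$ are at most $C\cN\Theta(\tau)=C\e^\alpha\cN\Theta$ in absolute value.

Let $f(\xi)$ be the flux over $[\tau,t]$ through the line with speed $\lambda_j$ that ends at $(t,\xi)$. By \eqref{eq:A1}, $|f|\le C\cN\Theta$. For a suitable $h=C\e t$, both $\Gamma$ and $\gamma$ lie strictly between the lines that end at $\xi-h$ and $\xi+h$. At time $\tau$, the integral of $\fe$ between these lines is at most $C\cN\Theta(\tau)$, since $h\le C\tau$. Applying \eqref{eq:green} on both sides of each curve, we find that $\Phi_\Gamma(\tau,t)$ and $\Phi_\gamma(\tau,t)$ belong to the interval
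\[
\bigl[f(\xi+h)-C\cN\Theta(\tau),\ f(\xi-h)+C\cN\Theta(\tau)\bigr].
\]
Therefore
\begin{equation}\label{eq:A4}
|\Phi_\Gamma(0,t)-\Phi_\gamma(0,t)|\le f(\xi-h)-f(\xi+h)+C\e^\alpha\cN\Theta .
\end{equation}
The difference on the right telescopes when we integrate in $\xi$:
\begin{equation}\label{eq:A5}
\int_{x-3t}^{x+3t}\bigl(f(\xi-h)-f(\xi+h)\bigr)\,d\xi\le4h\sup|f|\le C\e t\,\cN\Theta .
\end{equation}

\medskip\noindent$\bullet$ Step 3 (Conclusion):
For each $s\le t$, the map $\xi\mapsto\Gamma_\xi(s)$ is bi-Lipschitz with derivative in $[\frac14,4]$. The image of $[x-3t,x+3t]$ contains $[x-2t,x+2t]$. We integrate \eqref{eq:A3} in $\xi$, use \eqref{eq:A4} and \eqref{eq:A5}, and sum over $j=1,2$. This gives
\[
\frac1t\int_0^t\int_{x-2t}^{x+2t}\fe\,dy\,ds\le C(\theta+\e^\alpha)\cN\Theta+C_\theta\Theta .
\]
By \eqref{eq:green} with lines of speed $\pm1$, we have $\int_{x-t}^{x+t}\fe(t)\,dy\le\int_{x-2t}^{x+2t}\fe(s)\,dy$ for all $0<s\le t$. Taking the supremum over $(t,x)$, we conclude that
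\[
\cN\le C(\theta+\e^\alpha)\cN+C_\theta .
\]
Choosing $\theta$ and $\e$ small gives $\cN\le C$. \qed

\end{document}
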